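# Hagedorn Spectra and the Heat Kernel on AdS(5)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lal expressed the thermal heat kernel of the AdS(5) dual of a four-dimensional CFT as a convolution of the one-particle partition function. For planar gauge theories that expression is formal, and it omits the vacuum term. We obtain a convergent version that includes this term and determine its exact exponential growth rate at small proper time for every free planar quiver theory. With one gauge group and adjoint matter, the vacuum kernel is polynomially bounded precisely when the theory is $\mathcal N=4$ super Yang–Mills, or is asymptotically free with at least as many fermionic as bosonic degrees of freedom. Whenever it is polynomially bounded, we continue the zeta function of the entire string spectrum and evaluate the one-loop vacuum energy. For $\mathcal N=4$ the answer is given in closed form and contains a term missed by term-by-term resummation.

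## 1. Introduction

The heat kernel gives access to one-loop quantities in AdS string theory even when the worldsheet theory cannot be solved, since it requires only the spectrum, which the dual CFT supplies. Building on [2], Lal [1] wrote the thermal heat kernel of the full bulk spectrum as a Gaussian convolution of the one-particle partition function $\mathcal Y$. He proposed to go on and interpret the proper time $t$ in terms of the modulus of a worldsheet torus.

Two difficulties arise for a planar gauge theory. First, the convolution evaluates $\mathcal Y$ at $|e^{-\beta}|=1$, where Hagedorn growth [4] makes its series diverge. Second, it leaves out the vacuum term, which carries the ultraviolet behaviour.

The vacuum term was later studied through the character integral representation of the zeta function [5], which now exists in every dimension [6,7]. The work closest to ours is that of Bae, Joung and Lal [8] on free $\mathcal N=4$ super Yang–Mills (SYM). Their sum over Regge trajectories is the divergent series $\sum_{p\ge2}p$, as in supergravity [9]. They therefore evaluated each term of the Pólya series separately and obtained the shift $N^2\to N^2-1$. They left the Pólya series itself unsummed, so the existence and value of the full zeta function remained open.

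In this paper we sum over the spectrum first, at fixed $t$. For free planar quiver theories we obtain:

1. the sharp range of validity of the formula of [1], at all real angular potentials;
2. a criterion for the vacuum kernel to be polynomially bounded as $t\to0$, and its exact growth exponent otherwise;
3. the solution of this criterion for adjoint theories, $\mathcal N=1$ quivers and orbifolds of $\mathcal N=4$ SYM;
4. the vacuum energy of every theory that meets the criterion.

The central results are (3.6), (4.1) and (5.7). We also show that for $\mathcal N=4$ the literal identification of $t$ with a torus modulus fails.

We borrow the reflection $\beta\to-\beta$ and the use of the totient Dirichlet series from the study of boundary Casimir energies in [10]. Graded Hagedorn cancellations in gauge theory, and their analogy with those of string theory [12], were studied in [11]. The condition there is that no singularity lies at real temperature. The heat kernel turns out to require a strictly stronger one.

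Section 2 collects the known ingredients. Section 3 derives the convolution formula and its growth, Section 4 gives the classification, and Section 5 computes the vacuum energy. Two elementary calculations and a check are placed in the appendices.

## 2. The Heat Kernel and the Single-Trace Spectrum: A Review

We set the AdS radius to one. For a primary $[\Delta,j_1,j_2]$ put
$$\nu=\Delta-2,\qquad d_i=2j_i+1,\qquad \ell_\pm=\tfrac12(d_1\pm d_2).$$
Let $n$ be the multiplicity of its Verma module. Fermions count negatively, and short multiplets are written as alternating sums of Verma modules. The graded one-particle partition function is
$$\mathcal Y(\beta,a,b)={\rm Str}\,e^{-\beta H+2iaJ_1+2ibJ_2}=\frac1D\sum n\,e^{-\beta\nu}\chi,\qquad \chi=\frac{\sin d_1a\,\sin d_2b}{\sin a\,\sin b},\tag{2.1}$$
where
$$D(\beta,a,b)=4\big(\cosh\beta-\cos(a+b)\big)\big(\cosh\beta-\cos(a-b)\big).$$
Antiperiodic fermions are obtained by shifting both $a$ and $b$ by $\pi$.

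The thermal images give $\log\mathcal Z=\frac12\sum_{k\ge1}\int_0^\infty\frac{dt}tK_k$, with [1,2]
$$K_k(t)=\frac{2\beta}{\pi}\,\frac{e^{-k^2\beta^2/4t}\,\mathcal H(t;ka,kb)}{D(k\beta,ka,kb)},\qquad \mathcal H(t;a,b)=\frac12\sqrt{\frac\pi t}\sum n\,e^{-t\nu^2}\chi .\tag{2.2}$$
The vacuum term per unit volume is $K(t)/12\pi^3$, where the Plancherel measure [3,5] gives
$$K(t)=\sum n\,d_1d_2\int_0^\infty d\lambda\,(\lambda^2+\ell_+^2)(\lambda^2+\ell_-^2)\,e^{-t(\lambda^2+\nu^2)}.\tag{2.3}$$
With the regularised volume $\pi^2\log R$ of AdS$_5$, the one-loop vacuum energy is formally
$$E=-\frac{\log R}{24\pi}\int_0^\infty\frac{dt}t\,K(t).\tag{2.4}$$

We consider free $\prod_{i=1}^{n_g}SU(N_i)$ theories with adjoint and bifundamental matter, at $N_i=\infty$. Let $S=S^T$ and $F$ be the non-negative integer matrices counting scalar and left-handed fermion letters between the nodes. For one node, $S=n_s$ counts real scalars and $F=n_f$ counts Weyl fermions.

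Write $x$ for a complex inverse temperature, and put $s=\sinh\frac x2$, $c=\cosh\frac x2$, $A=\cos a$, $B=\cos b$. The characters of the scalar, left-handed fermion and vector letters are [13]
$$Dz_s=2\sinh x,\qquad Dz_f=2Ae^{x/2}-2Be^{-x/2},\qquad D(1-z_v)=2\sinh2x-8AB\sinh x .$$
The conjugate character $\bar z_f$ has $A\leftrightarrow B$. The graded letter matrix $Z=z_v+z_sS-z_fF-\bar z_fF^T$ therefore satisfies
$$D(1-Z)=4s\big[4c^3-(2+4AB+S)c+F_+(A+B)\big]+4c\,F_-(A-B),\tag{2.5}$$
where $F_\pm=\frac12(F\pm F^T)$.

Single-trace operators of length $p$ are closed paths in the quiver modulo rotation. They are counted by $\frac1p\sum_{j|p}\varphi(j)\,{\rm tr}\,Z(jx,ja,jb)^{p/j}$, where $\varphi$ is Euler's totient. Summing over $p\ge2$ gives the Pólya series [4,8]
$$\mathcal Y=\sum_{j\ge1}\frac{\varphi(j)}j\,L(jx,ja,jb)-{\rm tr}\,Z,\qquad L=-\log\det(1-Z).\tag{2.6}$$
At $a=b=0$,
$$\det(1-Z)=\frac{P(c)}{(4s^3)^{n_g}},\qquad P(c)=\det\big[4c^3-(6+S)c+F+F^T\big].\tag{2.7}$$

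All these operators have $\nu\ge0$. Those with $\nu=0$ are scalars, so $K=O(t^{-3/2})$ at large $t$. Multiplicities grow at most exponentially in $\Delta$, and spins at most linearly. Thus (2.2) and (2.3) converge for every $t>0$. We fix $\beta_0$ so large that $\sum|n|(d_1+d_2)^6e^{-\beta_0\nu}<\infty$, and that $\|Z\|<\frac12$ for ${\rm Re}\,x\ge\beta_0$ and real angles.

## 3. The Heat Kernel for a Hagedorn Spectrum

Call $(h,g)$ a *pair* if, for real $x_0,x>\beta_0$,
$$h(t)=\frac1{4it}\int_{x_0-i\infty}^{x_0+i\infty}dx\,e^{x^2/4t}g(x),\qquad g(x)=\frac x\pi\int_0^\infty\frac{dt}t\,e^{-x^2/4t}h(t).\tag{3.1}$$
The second integral is the smoothly regulated proper-time integral used in [7]. Gaussian integration shows that $\big(\frac12\sqrt{\pi/t}\,e^{-t\nu^2},\,e^{-\nu x}\big)$ is a pair for $\nu\ge0$.

Define $Tg=\partial_x(g/x)$. Integrating the first formula by parts and differentiating the second shows that dividing $h$ by $t$ corresponds to acting on $g$ with $-2T$. Our choice of $\beta_0$ allows these pairs to be summed over the spectrum.

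For $\delta>0$, let $\Omega_\delta$ be the convex region ${\rm Re}\,x>0$, ${\rm Re}\,x^2>\delta$. The pairs just constructed have two properties.

**(i)** If $g$ continues holomorphically to $\Omega_\delta$, then $h=O(e^{\delta'/4t})$ as $t\to0$, for every $\delta'>\delta$. To see this, take $\delta<\delta''<\delta'$ and replace the part of the vertical contour inside $\Omega_{\delta''}$ by an arc of $\partial\Omega_{\delta''}$. On the new contour $g$ is bounded, ${\rm Re}\,x^2\le\delta''$, and the tails are Gaussian.

**(ii)** If $\int_0^\infty\frac{dt}te^{-\delta/4t}|h|<\infty$, then the second formula in (3.1) continues $g$ holomorphically to $\Omega_\delta$.

### 3.1 The Thermal Terms

By (2.1) and (2.2), $(\mathcal H,D\mathcal Y)$ is a pair. Hence
$$K_k(t)=\frac{\beta}{2\pi i\,t}\int_{x_0-i\infty}^{x_0+i\infty}dx\;e^{(x^2-k^2\beta^2)/4t}\,\frac{D(x,ka,kb)}{D(k\beta,ka,kb)}\,\mathcal Y(x,ka,kb).\tag{3.2}$$
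Formally setting $x_0=0$ and $x=-iy$ gives the formula of [1].

For real angles define
$$\delta(a,b)=\sup\big\{{\rm Re}\,x^2:\ {\rm Re}\,x>0,\ \det\big(1-Z(jx,ja,jb)\big)=0\text{ for some }j\ge1\big\}.$$
The series (2.6) is holomorphic on $\Omega_\delta$ for every positive $\delta\ge\delta(a,b)$.

If $\delta(a,b)>0$, the supremum is attained at some point $x_*$, because the zeros for each $j$ are discrete and satisfy ${\rm Re}\,x<\beta_0/j$. All logarithms in (2.6) that are singular at $x_*$ enter with the same sign, and $D(x_*)\neq0$. So $x_*$ is a branch point of $D\mathcal Y$.

The definition also gives $\delta(ka,kb)\le k^2\delta(a,b)$. Properties (i) and (ii) now yield the following statement.

*For $\beta^2>\delta(a,b)$, all thermal proper-time integrals converge absolutely and give $\log\mathcal Z=\sum_k\frac1k\mathcal Y(k\beta,ka,kb)$, with $\mathcal Y$ defined by continuation of (2.6). For $\beta^2<\delta(a,b)$, the $k=1$ integral is not absolutely convergent.*

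### 3.2 The Vacuum Term

For a function $U$ that is even in $a$ and in $b$, define coefficients $U_I$ by
$$\tfrac12\big[U(a,b)+U(b,a)\big]=U_0+U_2(a^2+b^2)+U_4(a^4+b^4)+U_{22}\,a^2b^2+\dots$$
We write $|I|=0,2,4,4$ for their degrees. Put
$$W=D\,\frac{\sin a\sin b}{ab},\qquad V=W\mathcal Y=\sum n\,e^{-\nu x}\,\frac{\sin d_1a\sin d_2b}{ab}.$$
Expanding the sines shows that $V_0$, $-6V_2$ and $15V_4-\frac92V_{22}$ equal $\sum n\,d_1d_2e^{-\nu x}$ with the insertions $1$, $\ell_+^2+\ell_-^2$ and $\ell_+^2\ell_-^2$, respectively.

The $\lambda$ integral in (2.3) is
$$\frac12\sqrt{\frac\pi t}\;e^{-t\nu^2}\Big[\frac3{4t^2}+\frac{\ell_+^2+\ell_-^2}{2t}+\ell_+^2\ell_-^2\Big].$$
Replacing $1/t$ by $-2T$, we find that $(K,\Phi)$ is a pair:
$$K(t)=\frac1{4it}\int_{x_0-i\infty}^{x_0+i\infty}dx\,e^{x^2/4t}\,\Phi(x),\qquad \Phi=\Phi[\mathcal Y]\equiv3T^2V_0+6TV_2+15V_4-\tfrac92V_{22}.\tag{3.3}$$
The function $\Phi$ combines the three character integrands of [5] into one.

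We will need the action of the linear map $\Phi[\,\cdot\,]$ near the origin. The function $W$ is entire and even in each variable, with
$$W=\big[x^4+2x^2(a^2+b^2)+(a^2-b^2)^2\big]\Big[1+\frac{x^2-2a^2-2b^2}6+\dots\Big].\tag{3.4}$$
Take a homogeneous input $\mathcal Y_I=y_I\,x^{-\sigma-|I|}$. The first bracket produces $V_I=v_I\,x^{4-\sigma-|I|}$, where
$$v=(y_0,\ \ 2y_0+y_2,\ \ y_0+2y_2+y_4,\ \ -2y_0+4y_2+y_{22}).$$
Since $Tx^m=(m-1)x^{m-2}$, the output $\Phi$ is $x^{-\sigma}$ times a power series in $x^2$, with constant term
$$\Lambda_\sigma(y)=3(3-\sigma)(5-\sigma)\,y_0+6(3-\sigma)\,y_2+15y_4-\tfrac92y_{22}.\tag{3.5}$$
In particular, $\Phi[1]=45+O(x^2)$ does not vanish identically.

Now define
$$\delta_0=\max\big\{{\rm Re}\,x^2:\ P(\cosh\tfrac x2)=0\big\},$$
and call the theory **tame** if $\delta_0\le0$. Tameness means that no Hagedorn singularity lies in the wedge $|{\rm Im}\,x|<{\rm Re}\,x$.

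**Suppose $\delta_0>0$.** Then $\Phi$ is holomorphic on $\Omega_{\delta_0}$. Let $x_*$ be a maximising zero with ${\rm Re}\,x_*>0$, of order $\mu$. Only the $j=1$ term of (2.6) is singular there, and $L_I$ is meromorphic for $I\ne0$. Thus, near $x_*$,
$$\Phi=-\mu\,\Phi[1]\log(x-x_*)+\text{meromorphic}.$$
So $\Phi$ cannot be continued to any $\Omega_\delta$ with $\delta<\delta_0$. Properties (i) and (ii) then fix the growth exponent of $K$ to be $\delta_0$.

**Suppose $\delta_0\le0$.** No nonzero root $x$ lies on the edges of the wedge. Indeed, $P$ has integer coefficients. If $x=y(1\pm i)$ were a root with real $y\ne0$, then $e^{x/2}$ and its conjugate would be algebraic, and hence so would $e^y$ and $e^{iy}=(e^y)^i$. This contradicts the Gelfond–Schneider theorem, by which $\alpha^i$ is transcendental for algebraic $\alpha\ne0,1$.

The roots are discrete and have bounded real part. Hence some sector $|\arg x|\le\theta$, with $\frac\pi4<\theta<\frac\pi2$, contains no nonzero root. In this sector each $L_I$ decays exponentially at infinity and grows at most as a power at zero. It follows that $\mathcal Y_I$ and $\Phi$ are holomorphic there and polynomially bounded at zero.

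Choose $\theta'\in(\frac\pi4,\theta)$. Deform the contour in (3.3) to the arc $|x|=\sqrt t$, continued by the rays $\arg x=\pm\theta'$ until they meet the vertical line. The Gaussian decays along these rays. A bound $\Phi=O(|x|^{-\sigma})$ therefore gives $K=O(t^{-(1+\sigma)/2})$.

To summarise, every free planar quiver theory obeys
$$\boxed{\ \begin{aligned}\delta_0>0:&\quad\limsup_{t\to0}\,4t\log|K(t)|=\delta_0,\\ \delta_0\le0:&\quad K(t)=O(t^{-J})\ \text{ as }t\to0,\text{ for some }J.\end{aligned}\ }\tag{3.6}$$
In the first case, (ii) also shows that no power of $t$ makes (2.4) absolutely convergent at $t=0$.

## 4. The Tame Gauge Theories

A theory is tame exactly when every root of $P$ is *admissible*, by which we mean
$$c=\cosh(u+iv),\qquad 0\le u\le|v|\le\pi .$$
A real number is admissible precisely when $-\cosh\pi\le c\le1$. For $c=X+iY$ with $X>0$, Appendix A proves two estimates:

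* an admissible $c$ satisfies $X+Y^2/6\le1$;
* if $Y^2<3/4$ and $X+Y^2/6<0.995$, then $c$ is admissible.

### 4.1 Adjoint Matter

Here $P=4c^3-(6+n_s)c+2n_f$. Tameness requires $P(1)\ge0$, since otherwise there is a real root above $1$. This condition is $2n_f\ge n_s+2$, which we now assume.

The cubic then has exactly one negative root $-r$, with $r>1$. The other roots are $X\pm iY$, where
$$X=\frac r2,\qquad Y^2=\frac{3r^2-6-n_s}4,\qquad 2n_f=4r^3-(6+n_s)r .$$
They are real when $Y^2\le0$. Direct expansion gives the identity
$$22-4n_f-n_s=24(2r-1)\Big(1-X-\frac{Y^2}6\Big)+(2-r)^2(13-2r).$$
In a tame theory $r\le2$ and $X+Y^2/6\le1$, whether the two roots are real or complex. Both terms on the right are therefore non-negative. They vanish together only if $r=2$ and $Y=0$, which means $(n_s,n_f)=(6,4)$. In that case $P=4(c-1)^2(c+2)$, and the theory is tame.

Conversely, suppose $4n_f+n_s<22$. Then $n_s\le5$. Since $r$ increases with $n_f$, it suffices to bound $r$ at the largest allowed $n_f$. In each column below $P(-\bar r)<0$, so $r<\bar r$.

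| $n_s$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| range of $n_f$ | 1–5 | 2–5 | 2–4 | 3–4 | 3–4 | 4 |
| $\bar r$ | 1.73 | 1.78 | 1.78 | 1.83 | 1.89 | 1.95 |
| $Y^2<$ | 0.745 | 0.627 | 0.377 | 0.262 | 0.180 | 0.102 |
| $X+Y^2/6<$ | 0.990 | 0.995 | 0.953 | 0.959 | 0.975 | 0.992 |

The root $-r$ is admissible. A complex pair is admissible by the second estimate above. A real pair has sum $r<2$, and $P(1)\ge0$ then places both roots in $(0,1]$. We conclude that
$$\boxed{\ \text{tame}\iff\big(2n_f\ge n_s+2\ \text{ and }\ 4n_f+n_s<22\big)\ \text{ or }\ (n_s,n_f)=(6,4).\ }\tag{4.1}$$

The first inequality compares fermionic and bosonic degrees of freedom. The second is asymptotic freedom, since the one-loop coefficient of the gauge beta function is $(22-4n_f-n_s)/6$. There are eighteen tame theories in all. Adjoint QCD with $n_f\ge6$ is not among them, although it has no singularity at real temperature.

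### 4.2 Supersymmetric Quivers and Orbifolds

An $\mathcal N=1$ quiver with chiral adjacency matrix $M$ has $S=M+M^T$ and $F=1+M$. Hence
$$P=\prod_{\lambda\in{\rm spec}\,S}(c-1)(4c^2+4c-2-\lambda),$$
and the nontrivial roots are $\frac12(-1\pm\sqrt{3+\lambda})$.

* For $\lambda>6$, one root exceeds $1$.
* For $-3\le\lambda\le6$, both roots lie in $[-2,1]$.
* For $-6\le\lambda<-3$, we have ${\rm Re}\,c<0$ and $|c|\le1$. Then $|v|>\frac\pi2$, while $\cosh u=\frac12(|c+1|+|c-1|)\le2<\cosh\frac\pi2$. Both roots are admissible.

By the Perron–Frobenius theorem, the spectral radius of $S$ is an eigenvalue. Therefore *an $\mathcal N=1$ quiver is tame if and only if the spectral radius of $M+M^T$ is at most $6$.*

Next consider the orbifold of $\mathcal N=4$ SYM by a finite group $G\subset SU(4)$. Here $S$ and $F$ are the McKay matrices of the $\mathbf6$ and the $\mathbf4$. The character table diagonalises both, so $P$ is the product over conjugacy classes of
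$$P_g(c)=4c^3-\big(6+\chi_{\mathbf 6}(g)\big)c+2\,{\rm Re}\,\chi_{\mathbf4}(g).$$
If $G$ fixes a nonzero vector in the $\mathbf4$, the quiver is supersymmetric with spectral radius $6$, and is tame. Otherwise, the group average of $P_g(1)$ is $-2-\dim\mathbf6^G<0$, so some $P_g$ has a real root above $1$. Thus *an orbifold is tame if and only if it is supersymmetric.*

## 5. From the Heat Kernel to the Vacuum Energy

From now on the theory is tame. For $\gamma\ge0$ we regulate (2.4) by
$$\xi_\gamma(z)=\int_0^\infty\frac{dt}t\Big(\frac1t+\gamma\Big)^{-z}K(t),\qquad E_\gamma=-\frac{\log R}{24\pi}\,\xi_\gamma(0).\tag{5.1}$$
The part $t>1$ is holomorphic for ${\rm Re}\,z<\frac32$. The part $t<1$ converges for large ${\rm Re}\,z$ by (3.6), and is to be continued from there. The choice $\gamma=0$ is ordinary zeta regularisation. For finitely many fields, $K$ has only half-integer powers of $t$ at small $t$, and $E_\gamma$ is independent of $\gamma$.

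### 5.1 Summing the Pólya Series

By (2.5), $1-Z$ changes sign under $(x,a,b)\to(-x,b,a)$. Near $x=0$, each $L_I$ is therefore an even meromorphic function, apart from a term $-m\log x$ in $L_0$. Here $m\in\mathbb Z$ is the order of (2.7) at $x=0$. It follows that
$$\mathcal M_I(\sigma)=\int_0^\infty dx\,x^{\sigma+|I|-1}L_I(x)$$
continues meromorphically to $\mathbb C$, with poles only at even integers. These poles are simple, except for a term $m/\sigma^2$ in $\mathcal M_0$.

For large ${\rm Re}\,\sigma$, absolute convergence gives
$$\int_0^\infty dx\,x^{\sigma+|I|-1}\,(\mathcal Y+{\rm tr}\,Z)_I=\sum_{j\ge1}\frac{\varphi(j)}{j^{\sigma+1}}\,\mathcal M_I(\sigma)=\frac{\zeta(\sigma)}{\zeta(\sigma+1)}\,\mathcal M_I(\sigma).\tag{5.2}$$
Among the odd integers $\sigma\ge-1$, the right side can have a pole only at $\sigma=1$. That pole is simple. We denote its residue by $C_I$, and define
$$C_I=\frac6{\pi^2}\mathcal M_I(1),\qquad \kappa=\Lambda_1(C)=24C_0+12C_2+15C_4-\tfrac92C_{22}.\tag{5.3}$$

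Write $\hat g(\sigma)=\int_0^1dx\,x^{\sigma-1}g(x)$. The range $x>1$ in (5.2) contributes an entire function, so each $\hat{\mathcal Y}_I$ is meromorphic.

Meromorphy is preserved by the operations that build $\Phi$. Multiplication by $1/x$ shifts $\sigma$. Differentiation is handled by integrating by parts. Multiplication by an entire function is handled by Taylor expansion to arbitrarily high order. In each case, principal parts transform in the same way as the corresponding terms $x^{-\sigma}\log^kx$.

Thus $\hat\Phi$ is meromorphic on $\mathbb C$. By Section 3.2, a pole of (5.2) at $\sigma$ produces poles of $\hat\Phi$ only at $\sigma,\sigma-2,\sigma-4,\dots$. Only two sources can therefore contribute at odd integers $\sigma\ge-1$.

**The pole at $\sigma=1$** corresponds to $\mathcal Y_I=C_Ix^{-1-|I|}$ and gives the term $\kappa/x$ in $\Phi$. The quadratic correction in (3.4) turns this input into one with $\sigma=-1$ and coefficients
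$$y=\tfrac16\big(C_0,\ \ C_2-2C_0,\ \ C_4-2C_2,\ \ C_{22}-4C_2\big).$$
Its contribution to the coefficient of $x$ is
$$\Lambda_{-1}(y)=\tfrac16\big[72C_0+24(C_2-2C_0)+15(C_4-2C_2)-\tfrac92(C_{22}-4C_2)\big]=\frac\kappa6 .$$

**The term $-{\rm tr}\,Z$** is a finite sum of Verma characters. For one such character,
$$\Phi=d_1d_2\big[3T^2-(\ell_+^2+\ell_-^2)T+\ell_+^2\ell_-^2\big]e^{-\nu x}.$$
This contains no negative odd powers, since $Tx=T^2x^3=0$. Its coefficient of $x$ is
$$-d_1d_2\int_0^\nu dy\,(y^2-\ell_+^2)(y^2-\ell_-^2).$$
For a scalar, a Weyl fermion with its conjugate, and a vector, the graded sums of this coefficient are $-\frac4{15}$, $-\frac{22}{15}$ and $-\frac{248}{15}$. These are $-96$ times the respective $a$-anomalies, in agreement with [9]. So $-{\rm tr}\,Z$ contributes $96\,\mathfrak a$, where
$$\mathfrak a=\frac{31}{180}\,n_g+\frac{11}{720}\,{\rm tr}\,F+\frac1{360}\,{\rm tr}\,S\tag{5.4}$$
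is the anomaly of the singlets removed in passing from $U(N_i)$ to $SU(N_i)$.

Altogether, $\hat\Phi$ is regular at $\sigma=3,5,\dots$ and has at most simple poles at $\sigma=\pm1$, with
$$\mathop{\rm Res}_{\sigma=1}\hat\Phi=\kappa,\qquad\mathop{\rm Res}_{\sigma=-1}\hat\Phi=96\,\mathfrak a+\frac\kappa6 .\tag{5.5}$$

### 5.2 The Proper-Time Integral

Split $\xi_0=\xi^<+\xi^>$ at $t=1$. By (3.6) and (ii), the second formula in (3.1) holds for $(K,\Phi)$ at all $x>0$. The range $t>1$ contributes to $\Phi/x$ an entire function $f(x^2)$, with $f(0)=\xi^>(0)/\pi$. The range $t<1$ contributes a function with Gaussian decay at large $x$.

Multiplying $\Phi/x$ by $x^{2z-1}$ and integrating over $0<x<1$ gives, for large ${\rm Re}\,z$,
$$\hat\Phi(2z-1)=\frac{4^z\Gamma(z)}{2\pi}\,\xi^<(z)+\int_0^1dx\,x^{2z-1}f(x^2)+\text{entire}.\tag{5.6}$$
This continues $\xi^<$ meromorphically to the whole plane. Comparing with (5.5), we see that $\xi^<$ is regular at $z=0$ and at $z=2,3,\dots$. It has at most a simple pole at $z=1$, and
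$$\mathop{\rm Res}_{z=1}\xi^<=\frac{\pi\kappa}4,\qquad\xi_0(0)=\pi\Big(96\,\mathfrak a+\frac\kappa6\Big).$$
In particular, the sum over the string spectrum generates no logarithmic ultraviolet divergence.

For general $\gamma$, expand $(1+\gamma t)^{-z}=1-z\gamma t+\dots$ on $0<t<1$, to an order at which the remainder is integrable near $z=0$. Every correction, including the remainder, carries a factor of $z$. Only the pole at $z=1$ can compensate this factor, so $\xi_\gamma(0)=\xi_0(0)-\pi\gamma\kappa/4$.

For every tame theory we therefore obtain
$$\boxed{\ E_\gamma=\Big[-4\,\mathfrak a+\frac{\kappa}{96}\Big(\gamma-\frac23\Big)\Big]\log R .\ }\tag{5.7}$$

The order $N^0$ part of the boundary free energy on $S^4$ is $-4\mathfrak a\log R$. The single choice $\gamma=\frac23$ reproduces it for all tame theories, with or without supersymmetry. No other choice does so, because $\kappa\ne0$ in the next example.

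### 5.3 The Tensionless String on AdS(5) × S(5)

For $\mathcal N=4$ SYM we have $\mathfrak a=\frac14$. Put $h=\log(2+\sqrt3)$ and $p(h)=h(\pi^2+h^2)(7\pi^2+3h^2)$. Appendix B gives
$$\kappa=\frac6{\pi^2}\Big[-\frac{68\pi^2}9-24h^2+\frac{16h(\pi^2+h^2)}{3\sqrt3}+\frac{44\,p(h)}{135\sqrt3}-\frac{8\,p'(h)}{135}\Big]\approx43.15 .\tag{5.8}$$
Hence
$$E_0=-\Big(1+\frac\kappa{144}\Big)\log R\approx-1.30\,\log R,\qquad E_{2/3}=-\log R.$$

The value $-\log R$ was obtained in [8] with $\gamma=0$, by treating each term of the Pólya series separately. Each term does contribute zero. The additional $\kappa/144$ comes from the pole of $\zeta(\sigma)$ in (5.2), which no finite partial sum possesses.

We can also determine the behaviour of $K$ at small $t$. Here $m=1$, and Appendix B shows that $L_I=O(x^{-|I|})$ for $I\ne0$. The only poles of (5.2) in ${\rm Re}\,\sigma\ge0$ are thus at $\sigma=1$ and, for $I=0$, at $\sigma=0$. The latter has residue $-\frac12$. The even part of $-{\rm tr}\,Z$ is $-1$. By (3.5),
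$$\mathop{\rm Res}_{\sigma=0}\hat\Phi=-\tfrac32\cdot45=-\tfrac{135}2.\tag{5.9}$$

Let $\Theta$ be the supremum of the real parts of the zeros of $\zeta$. The ratio $\zeta(\sigma)/\zeta(\sigma+1)$ grows at most polynomially in $|{\rm Im}\,\sigma|$ for ${\rm Re}\,\sigma\ge\Theta-1+\epsilon$ [14]. Rotating the ray of integration gives $\mathcal M_I=O(e^{-\theta|{\rm Im}\,\sigma|})$ in vertical strips.

We may therefore invert (5.2) in any smaller sector and shift the contour to ${\rm Re}\,\sigma=\Theta-1+\epsilon$. With Cauchy's estimate for the derivatives, this gives $\Phi=\kappa/x-\frac{135}2+O(|x|^{1-\Theta-\epsilon})$. The contour of Section 3.2 then yields, for every $\epsilon>0$,
$$K(t)=\frac{\pi\kappa}{4t}-\frac{135\sqrt\pi}{4\sqrt t}+O\big(t^{-\Theta/2-\epsilon}\big).\tag{5.10}$$
A single bulk field has $K\sim t^{-5/2}$. The whole Hagedorn spectrum instead has the $1/t$ behaviour of a two-dimensional field, as Kutasov and Seiberg found for modular invariant strings [12].

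Nevertheless, $K$ is not the level-matched part of a decaying modular integrand. Suppose that a measurable $SL(2,\mathbb Z)$-invariant function $\mathcal I$ satisfies $|\mathcal I|\le C\tau_2^{-\eta}$ on the fundamental domain $\mathcal F$, for some $0<\eta<\frac12$. Suppose also that
$$\int_0^1d\tau_1\,\mathcal I(\tau)=\tau_2K(l\tau_2)\qquad\text{for some }l>0.$$
Rankin–Selberg unfolding against the Eisenstein series $\mathcal E$ [15] gives, for $1<{\rm Re}\,z<1+\eta$,
$$\int_{\mathcal F}\frac{d^2\tau}{\tau_2^2}\,\mathcal I(\tau)\,\mathcal E(\tau,z)=l^{-z}\xi_0(z).$$
The left side continues meromorphically to $0<{\rm Re}\,z<1+\eta$ and is regular at $z=\frac12$, as $\mathcal E$ is. The right side has a pole there, by (5.6) and (5.9). Hence no such $\mathcal I$ exists.

## 6. Conclusions

We have extended the convolution formula of [1] to Hagedorn spectra and to the vacuum term, and have determined when the proper-time integrals converge. The ultraviolet behaviour is governed by the Hagedorn singularities in a wedge of half-angle $\pi/4$. When this wedge is empty, the zeta function of the full spectrum exists and the vacuum energy is (5.7).

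As in [1,8], the bulk theory here is defined by its spectrum. We have shown that one regulator, $\gamma=\frac23$, matches the boundary anomaly in every tame theory, but we have not derived it from a worldsheet. The last argument of Section 5.3 shows that a worldsheet description must either relate $t$ to the modulus less directly than by $t\propto\tau_2$, or have an integrand without power-law decay at the cusp.

## Appendix

### A. Estimating the Admissible Region

Let $c=X+iY=\cosh(u+iv)$ with $X,Y>0$, so that $u>0$ and $0<v<\frac\pi2$. The case $Y=0$ is immediate, and $Y<0$ follows by conjugation.

At fixed $Y=\sinh u\sin v$, both $X=\cosh u\cos v$ and $u-v$ increase with $u$. So $c$ is admissible exactly when it lies on or to the left of the curve
$$X_b=\cosh v\cos v,\qquad Y=\sinh v\sin v,\qquad 0<v<\tfrac\pi2 .$$
With $y=v^4<6.1$, on this curve
$$X_b=\sum_{k\ge0}\frac{(-4y)^k}{(4k)!}=1-\frac y6+\frac{y^2}{2520}-\dots,$$
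$$Y^2=\sum_{k\ge1}\frac{2\cdot16^k-(-64)^k}{4\,(4k)!}\,y^k=y-\frac{y^2}{45}+\frac{2y^3}{14175}-\dots$$
Both series alternate, with terms decreasing from $k=1$ onwards. Therefore
$$1-\frac{y^2}{270}\le X_b+\frac{Y^2}6\le1-y^2\Big(\frac1{270}-\frac1{2520}-\frac y{42525}\Big)\le1 .$$
The upper bound is the first estimate of Section 4. If $Y^2<\frac34$ then $y<1$, so the lower bound exceeds $0.996$. This proves the second estimate.

### B. Evaluating the Constant κ

For $\mathcal N=4$ SYM and $q=e^{-x}$, equation (2.5) reads
$$1-Z=\frac{(1-q)\cdot8q^{3/2}Q}{q^2D},\qquad Q=c^3-(2+AB)c+A+B .$$
The constant
$$\kappa=\frac6{\pi^2}\int_0^\infty dx\,\big[24L_0+12x^2L_2+x^4(15L_4-\tfrac92L_{22})\big]$$
is linear in $L$, so we treat the three factors separately.

The factor $1-q$ contributes $24$.

The denominator is the product of the four factors $1-e^{-x\pm ia\pm ib}$. Its $C_I$ are the Taylor coefficients of $-\sum(1\pm ia\pm ib)^{-1}$, namely $(-4,4,-4,-24)$. It contributes $-96+48-60+108=0$.

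For the remaining factor, put $U=-\log(8q^{3/2}Q)$ and $w=(c-1)(c+2)$. Since
$$Q=(c-1)w+(c-1)(2-A-B)-c(1-A)(1-B),$$
we have
$$U_0=-\log\big[(1-\sqrt q)^4(1+4\sqrt q+q)\big],\qquad U_2=-\frac1{2w},$$
$$U_4=\frac1{24w}+\frac1{8w^2},\qquad U_{22}=\frac{c(c+2)+1}{4w^2}.$$
For $I\ne0$ these coefficients, like those of $\log q^2D$, are $O(x^{-|I|})$. Partial fractions give
$$15U_4-\tfrac92U_{22}=-\frac7{72}\Big[\frac1{c-1}-\frac1{c+2}\Big]-\frac7{24(c-1)^2}+\frac1{12(c+2)^2}.$$

Set $x=2y$, so that $c=\cosh y$. Expanding in $e^{-y}$ gives
$$\int_0^\infty\!\frac{y^2dy}{c-1}=\frac{2\pi^2}3,\qquad\int_0^\infty\!\frac{y^4dy}{c-1}=\frac{8\pi^4}{15},\qquad\int_0^\infty\!\frac{y^4dy}{(c-1)^2}=\frac{8\pi^2}3-\frac{8\pi^4}{45}.$$
Next use the standard integral
$$\int_0^\infty\frac{\cos ky\,dy}{\cosh y+\cosh h}=\frac{\pi\sin kh}{\sinh h\,\sinh\pi k}.$$
Expanding in $k$, differentiating in $h$ where needed, and setting $\cosh h=2$, we get
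$$\int_0^\infty\!\frac{y^2dy}{c+2}=\frac{h(\pi^2+h^2)}{3\sqrt3},\qquad\int_0^\infty\!\frac{y^4dy}{c+2}=\frac{p}{15\sqrt3},\qquad\int_0^\infty\!\frac{y^4dy}{(c+2)^2}=\frac{2p}{45\sqrt3}-\frac{p'}{45}.$$
Together with ${\rm Li}_2(-e^h)+{\rm Li}_2(-e^{-h})=-\frac{\pi^2}6-\frac{h^2}2$, these give
$$24\int_0^\infty U_0\,dx=24(\pi^2-h^2),\qquad12\int_0^\infty x^2U_2\,dx=-\frac{32\pi^2}3+\frac{16h(\pi^2+h^2)}{3\sqrt3},$$
$$\int_0^\infty x^4\big(15U_4-\tfrac92U_{22}\big)dx=-\frac{224\pi^2}9+\frac{44p}{135\sqrt3}-\frac{8p'}{135}.$$
Multiplying their sum by $6/\pi^2$ and adding $24$ yields (5.8).

### C. A Check on the Resummation

For the test function $L=-\log(1-e^{-x})$, the Pólya series sums exactly to
$$\frac1{e^x-1}=\frac1x-\frac12+\dots$$
This agrees with the residues $C_0=1$ and $-m/2=-\frac12$ of (5.2), and gives $\kappa=24$.

The exact coefficients of $W$ are
$$W_0=2\cosh2x-8\cosh x+6,\qquad-6W_2=2\cosh2x-32\cosh x+30,\qquad15W_4-\tfrac92W_{22}=24 .$$
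They give $\Phi[1/x]=24/x+4x+\dots$, which confirms the coefficient $\kappa/6$ in (5.5).

Finally, $W_0/(e^x-1)$ and $W_2/(e^x-1)$ are finite sums of exponentials, and contribute only half-integer powers of $t$ to $K$. The rest of the kernel is
$$12\sqrt{\frac\pi t}\sum_{\nu\ge1}e^{-t\nu^2}=\frac{6\pi}t+O(t^{-1/2}),$$
by Poisson summation. The coefficient $6\pi$ equals $\pi\kappa/4$, as found in Section 5.2.
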